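\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\step}[1]{\smallskip\textbf{#1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Final States of Viscous Gaseous Stars]{On the Resolution of Viscous Gaseous Stars into Rotating Figures of Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

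\begin{abstract}
This paper concerns the final states of the three-dimensional compressible Navier--Stokes--Poisson equations with degenerate viscosities, for large data without symmetry and for $\frac43<\gamma<2$. Outside a set of times of arbitrarily small density, every global renormalized solution splits asymptotically into widely separated rotating figures of equilibrium and a dispersing remainder. When the viscosity is proportional to the density, such solutions are constructed in $\RR^3$ for all data of finite mass, energy, and Bresch--Desjardins entropy. The main step is a rigidity theorem: the density of any motion without dissipation is stationary in a uniformly moving and rotating frame. No assumption is made on the number or shape of the gaseous bodies, and they may touch.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An isolated mass of viscous gas moving under its own gravity obeys the three-dimensional (3-D) compressible Navier--Stokes--Poisson equations (\textbf{CNSP}):
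\begin{equation}\label{cnsp}
\begin{cases}
\rho_t+\dive(\rho u)=0 &\text{in }(0,\infty)\times\RR^3,\\
(\rho u)_t+\dive(\rho u\otimes u)+\nabla P+\rho\nabla\Psi=\dive\TT &\text{in }(0,\infty)\times\RR^3,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0)&\text{in }\RR^3.
\end{cases}
\end{equation}
The unknowns are the density $\rho\ge0$ and the velocity $u$. The pressure, the gravitational potential, and the viscous stress are
\begin{equation*}
P=A\rho^\gamma,\qquad \Psi=\Psi[\rho]=-G|x|^{-1}*\rho,\qquad
\TT=2a_1\rho^\delta D(u)+a_2\rho^\delta\dive u\,\mathbb{I}_3,
\end{equation*}
where $A,G>0$ and $D(u)$ is the symmetric part of $\nabla u$. Throughout, we assume
\begin{equation}\label{range}
\tfrac43<\gamma<2,\qquad \tfrac23<\delta\le1,\qquad a_1>0,\qquad a_2=2(\delta-1)a_1.
\end{equation}
The last condition is the Bresch--Desjardins (BD) relation, and $\delta>\frac23$ means that the bulk viscosity is positive. The vacuum $\{\rho=0\}$ carries no stress, so a star can rotate in it forever.

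A classical principle of the theory of figures and tides says that internal friction drives such a mass to a \emph{figure of equilibrium}. A single star should end in rigid rotation, and stars that stay close to each other should end tidally locked (see \cite{Chan,Hut}). Our purpose is to prove this principle for \eqref{cnsp}, with no restriction on the size or the symmetry of the data.

For spherically symmetric motions with degenerate viscosities, much is known. Wang--Zhang--Zhu \cite{WZZ} constructed local classical solutions of \textbf{CNSP} in a physical vacuum. Global classical solutions with large data were obtained by Chen--Zhang--Zhu \cite{CZZ} for the free boundary problem without gravity, and by Cao--Li--Zhu \cite{CLZ} for \textbf{CNSP} with far-field vacuum. Convergence to equilibrium for small perturbations was proved by Zhang--Fang \cite{ZF} and, for Lane--Emden stars in a physical vacuum, by Luo--Xin--Zeng \cite{LXZ}. Spherical symmetry excludes both rotation and tides. Recently, Cheng--Lin--Wang \cite{CLW} proved the asymptotic stability of slowly rotating stars under small axisymmetric perturbations, for constant viscosities and $\frac43<\gamma<2$.

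For large data without symmetry, the available framework is that of weak solutions. For constant viscosities, see \cite{DFPS,FP,Bella} for existence and for stabilization to static states. For degenerate viscosities, the theory rests on the BD entropy \cite{BD}. Existence without gravity is due to Vasseur--Yu \cite{VY} and Li--Xin \cite{LX}. Lacroix-Violet--Vasseur \cite{LV} and Bresch--Vasseur--Yu \cite{BVY} constructed solutions on the torus that are renormalized in the velocity. With gravity and $\gamma>\frac43$, the basic estimates and weak compactness are due to Ducomet--Ne\v{c}asov\'a--Vasseur \cite{DNV}, and solutions on the torus were constructed in \cite{Ye}. These works on degenerate viscosities do not identify the behavior as $t\to\infty$.

The closest result on tidal locking that we know is that of Haus--Bambusi \cite{HB}. They used LaSalle's principle to show that a viscoelastic satellite in a central field escapes, collides, or becomes synchronous. We follow their general plan of classifying the motions that do not dissipate. For a gas, however, the bodies are not given in advance. They must be extracted from a weak limit, there may be infinitely many of them, and they may enclose or touch one another.

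\subsection{Renormalized Formulation}
Set
\begin{equation*}
\beta=\frac{\gamma+\delta-1}{2},\qquad q=2\beta+\frac23,\qquad
E[\rho,w]=\int\Big(\frac12\rho|w|^2+\frac{A\rho^\gamma}{\gamma-1}+\frac12\rho\Psi\Big)\dd x.
\end{equation*}
By \eqref{range}, $1<2\beta\le\gamma$ and $q>\max\{\frac53,1+\delta,\gamma+1-\delta\}$. Smooth solutions satisfy the energy identity and, with $v=u+2a_1\rho^{-1}\nabla\rho^\delta$, the BD identity:
\begin{align}
&\frac{\mathrm d}{\mathrm dt}E[\rho,u]+\int\TT:D(u)=0,\label{energy}\\
&\frac{\mathrm d}{\mathrm dt}E[\rho,v]+2a_1\int\rho^\delta|\nabla u-D(u)|^2
+\frac{2a_1A\gamma\delta}{\beta^2}\int|\nabla\rho^\beta|^2=8\pi Ga_1\int\rho^{1+\delta}.\label{bd}
\end{align}
On each unit cube $\mathcal Q$, the H\"older and Sobolev inequalities give
\begin{equation}\label{sob}
\int_{\mathcal Q}\rho^q\le C\Big(\int_{\mathcal Q}\rho\Big)^{\frac23}\int_{\mathcal Q}\big(|\nabla\rho^\beta|^2+\rho^{2\beta}\big).
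\end{equation}
Hence the right side of \eqref{bd} is absorbed up to a constant. The dissipation in \eqref{energy} is therefore integrable on $(0,\infty)$, while that in \eqref{bd} is bounded on average. The following definition records these bounds in the renormalized form of \cite{LV}.

\begin{Definition}\label{def-sol}
Let $J$ be an open interval or $[0,\infty)$, and let $\fd,\fm$ be nonnegative Radon measures on $J$. A pair $(\rho,u)$ with $\rho\ge0$ is a \emph{renormalized solution} on $J$ with controls $(\fd,\fm)$ if{\rm:}
\begin{enumerate}
\item[{\rm(i)}] $\int(\rho+\rho^\gamma+\rho|u|^2)\dd x\le c_0$ for a.e. $t\in J$ and some constant $c_0${\rm;}
\item[{\rm(ii)}] $\nabla\rho^\beta\in L^2_{\rm loc}$, and there is a matrix field $\nabla u$, zero on the vacuum, such that
\begin{equation*}
\nabla F(\rho,u)=F_\rho\nabla\rho+F_u\nabla u\qquad\text{for all }F\in C^1_{\rm c}((0,\infty)\times\RR^3),
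\end{equation*}
where $\nabla\rho=\beta^{-1}\rho^{1-\beta}\nabla\rho^\beta$, and
\begin{equation*}
\Big(\int\rho^\delta|D(u)|^2\dd x\Big)\dd t\le\fd,\qquad
\Big(\int\big(|\nabla\rho^\beta|^2+\rho^\delta|\nabla u|^2\big)\dd x\Big)\dd t\le\fm;
\end{equation*}
\item[{\rm(iii)}] for all $\varphi\in C^2_{\rm c}(\RR^3)$ and $\psi\in C^\infty_{\rm c}(J\times\RR^3)$,
\begin{equation}\label{ren}
\begin{aligned}
\Big|&\iint\Big(\rho\varphi(u)(\psi_t+u\cdot\nabla\psi)-\TT\varphi'(u)\cdot\nabla\psi
-\psi\,\varphi'(u)\cdot(\nabla P+\rho\nabla\Psi)\Big)\\
&+\int\rho_0\varphi(u_0)\psi(0)\Big|
\le|\varphi''|_\infty\Big(\int_J|\psi(t)|_\infty\dd\fd\Big)^{\frac12}\Big(\int_J|\psi(t)|_\infty\dd\fm\Big)^{\frac12},
\end{aligned}
\end{equation}
where the initial term is omitted if $J$ is open.
\end{enumerate}
The solution is \emph{global} if $J=[0,\infty)$, $\fd(J)<\infty$, and $\fm([0,T])\le c_0(1+T)$ for all $T>0$.
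\end{Definition}

All the integrands in \eqref{ren} are locally integrable (see Lemma \ref{compact}). Let $\zeta$ be the cut-off function fixed below. Taking $\varphi=\zeta(u/k)$ and $\varphi=u_i\zeta(u/k)$ and letting $k\to\infty$, we recover \eqref{cnsp} in distributions. In particular, $\rho$ is weakly continuous in time and its mass is conserved.

\subsection{Notations and Conventions}
\begin{itemize}
\item $|f|_p$ is the spatial $L^p$ norm, and $B_R=\{|x|<R\}$. The function $\zeta$ is a smooth radial cut-off with $0\le\zeta\le1$, equal to $1$ on $B_1$ and supported in $B_2$.
\item $h=\frac{A\gamma}{\gamma-1}\rho^{\gamma-1}$ is the enthalpy. We write $4\pi G\rho=f(h)$. Thus $f(h)$ is a multiple of $h^\alpha$, where $\alpha=\frac1{\gamma-1}\in(1,3)$.
\item A \emph{Killing field} is a field $\xi(x)=\omega\times x+c$, and $\omega$ is its angular velocity. A nonzero Killing field is a \emph{translation} if $\omega=0$, and a \emph{rotation} if it vanishes somewhere.
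\item A function \emph{vanishes to first order} on a set if it and its spatial gradient vanish there. \emph{Dimension} means topological dimension.
\end{itemize}

\subsection{Main Results}
First, we describe the possible final states.

\begin{Definition}\label{def-fig}
Let $\bar\rho\ge0$ be a nonzero, integrable, Lipschitz function. Assume that the components $\Omega_k$ of $\{\bar\rho>0\}$ are bounded and form a locally finite family. Assume also that there are a unit vector $e$ and constants $\varpi_k,\lambda_k$ such that
\begin{equation}\label{figure}
h(\bar\rho)+\Psi[\bar\rho]-\tfrac12\varpi_k^2|e\times x|^2=\lambda_k\qquad\text{in }\Omega_k,
\end{equation}
and that one of the following holds{\rm:}
\begin{enumerate}
\item[{\rm(a)}] all the $\varpi_k$ are equal{\rm;}
\item[{\rm(b)}] $\bar\rho$ is symmetric about the axis $\RR e$.
\end{enumerate}
Let $R_\vartheta$ be the rotation by $\vartheta$ about $e$, and let $x_0,v_0\in\RR^3$. The motion
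\begin{equation*}
\rho(t,x)=\bar\rho\big(R_{-\varpi_1t}(x-x_0-v_0t)\big),\qquad
u=v_0+\varpi_k\,e\times(x-x_0-v_0t)\ \text{ on the $k$-th component}
\end{equation*}
is called a \emph{figure of equilibrium}.
\end{Definition}

Case (a) contains the Lane--Emden stars, the uniformly rotating stars, and the synchronous multiple stars on circular orbits. Case (b) allows a star with coaxial rings, each rotating at its own rate. The main result is the following.

\begin{Theorem}\label{thm-main}
Let \eqref{range} hold, and let $(\rho,u)$ be any global renormalized solution, of mass $M$. For every $\theta>0$, there is a set $\mathcal T\subset[0,\infty)$ with
\begin{equation}\label{density}
|[0,T]\setminus\mathcal T|\le\theta(1+T)\qquad\text{for all }T>0
\end{equation}
and with the following property. Every sequence in $\mathcal T$ that tends to infinity has a subsequence $t_n$ for which there are $N_*\in\{0,1,\dots,\infty\}$, figures of equilibrium $(\rho^j,u^j)$, and points $x^j_n\in\RR^3$ $(1\le j<N_*+1)$ such that
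\begin{equation*}
\sum_j\int\rho^j\dd x\le M,\qquad |x^i_n-x^j_n|\to\infty\quad(i\ne j),
\end{equation*}
and, for every $L>0$,
\begin{equation}\label{resolution}
\begin{aligned}
\lim_{N\to N_*}\limsup_{n\to\infty}\int_{-L}^L\Big(&\Big|\rho(t_n+t)-\sum_{j\le N}\rho^j(t,\cdot-x^j_n)\Big|_\gamma^\gamma\\
&+\Big|(\rho u)(t_n+t)-\sum_{j\le N}(\rho^ju^j)(t,\cdot-x^j_n)\Big|_{p}^{p}\Big)\dd t=0,
\end{aligned}
\end{equation}
where $p=\frac{2\gamma}{\gamma+1}$, and $N=N_*$ if $N_*$ is finite.
\end{Theorem}

The core of the proof is a classification of the motions that do not dissipate.

\begin{Theorem}\label{thm-rigid}
Let \eqref{range} hold. Every renormalized solution on $\RR$ with positive mass and $\fd=0$ is a figure of equilibrium.
\end{Theorem}

For the viscosity proportional to the density, we also show that Theorem \ref{thm-main} covers all natural data.

\begin{Theorem}\label{thm-exist}
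Let \eqref{range} hold with $\delta=1$, and assume that
\begin{equation*}
\rho_0\ge0,\qquad \sqrt{\rho_0}\in H^1(\RR^3),\qquad \sqrt{\rho_0}\,u_0\in L^2(\RR^3).
\end{equation*}
Then \eqref{cnsp} has a global renormalized solution with $E[\rho,u](t)\le E[\rho_0,u_0]$ for a.e. $t>0$. This solution resolves into figures of equilibrium as in {\rm Theorem \ref{thm-main}}, and $N_*\ge1$ whenever $E[\rho_0,u_0]<0$.
\end{Theorem}

\begin{Remark}
Rotation cannot be removed from the conclusion. Uniformly rotating single stars and binaries exist {\rm(}see \cite{JM,SW,McC}{\rm)}. They have $D(u)=0$, so they solve \eqref{cnsp} for all time.
\end{Remark}

\begin{Remark}
We state what is not proved. The exceptional times in \eqref{density} appear because \eqref{bd} controls gradients only on average, and we do not know whether they can be removed. The figures may depend on the subsequence. For $\delta<1$, {\rm Theorem \ref{thm-main}} applies to every solution in the class of {\rm Definition \ref{def-sol}}, but we do not construct such solutions.
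\end{Remark}

\begin{Remark}
The idea behind {\rm Theorem \ref{thm-rigid}} is as follows. A gaseous body can stay rigid only if the tidal field is constant in its own frame. By unique continuation, the same is then true in the adjacent vacuum. Hence the relative velocity of two bodies bordering the same vacuum region is a symmetry of the tidal field there. We show that it must be zero or a uniform rotation about a common axis of symmetry. Most of the work is needed because touching bodies could seal off pockets of vacuum.
\end{Remark}

In \S\ref{sec-exist}, we prove a compactness lemma and construct global solutions. In \S\ref{sec-bodies}, we show that a solution without dissipation consists of rigid bodies. Theorem \ref{thm-rigid} is proved in \S\ref{sec-lock}, and Theorem \ref{thm-main} in \S\ref{sec-final}. The classical results that we use are stated in Appendix \ref{app}.

\section{Compactness and Global Existence}\label{sec-exist}

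This section provides the limit passage used both for approximate solutions and for time translates, and then the construction of solutions.

\subsection{Compactness}

\begin{Lemma}\label{compact}
Let $(\rho_n,u_n)$ be renormalized solutions on intervals exhausting $J$, with the same $c_0$ and with $(\fd_n,\fm_n)\rightharpoonup(\fd,\fm)$ as Radon measures. If $J=[0,\infty)$, assume that the initial densities and momenta converge in $L^1_{\rm loc}$. Then, along a subsequence,
\begin{equation*}
\rho_n\to\rho\ \text{ in }L^s_{\rm loc}\ \ (1\le s<q),\qquad \rho_nu_n\to\rho u\ \text{ in }L^{\frac{2\gamma}{\gamma+1}}_{\rm loc},
\end{equation*}
and $(\rho,u)$ is a renormalized solution on $J$ with controls $(\fd,\fm)$. The conclusion persists under the following changes{\rm:}
\begin{enumerate}
\item[{\rm(i)}] $(\rho_n,u_n)$ is periodic, with periods tending to infinity and the bounds taken over one period{\rm;}
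\item[{\rm(ii)}] the kernel $-G|x|^{-1}$ is replaced by kernels $\mathcal N_n$ supported in one period, with $|\nabla\mathcal N_n|\le C|x|^{-2}$ and $\nabla\mathcal N_n\to Gx|x|^{-3}$ a.e.{\rm;}
\item[{\rm(iii)}] for each $\varphi$ and each compact set containing $\supp\psi$, inequality \eqref{ren} holds with an additional error $o(1)\sup_t\|\psi(t)\|_{C^2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{sob}, $\rho_n$ is bounded in $L^q_{\rm loc}$. For $F\in C^1_{\rm c}((0,\infty)\times\RR^3)$, the spatial gradient of $F(\rho_n,u_n)$ is bounded in $L^2_{\rm loc}$. Each $\rho_n\varphi(u_n)$ is approximated in $L^1_{\rm loc}$ by such functions, uniformly in $n$. It is therefore uniformly approximated by its spatial mollifications. By \eqref{ren}, each mollification is bounded in $BV_{\rm loc}$ in space-time. Hence $\rho_n\varphi(u_n)$ is compact in $L^1_{\rm loc}$.

Since $\int_{\{|u_n|>k\}}\rho_n(1+|u_n|)\dd x\le2c_0/k$ for $k\ge1$, the sequences $\rho_n$ and $\rho_nu_n$ are also compact in $L^1_{\rm loc}$. The stated convergences follow by interpolation, because $q>\gamma$. We may assume that $\rho_n\to\rho$ a.e. and that $u_n\to u$ a.e. on $\{\rho>0\}$. Then, for every bounded continuous $g$,
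\begin{equation}\label{strong}
\rho_n^ag(u_n)\to\rho^ag(u)\quad\text{in }L^2_{\rm loc}\qquad\text{if }0<2a<q.
\end{equation}

Along a subsequence, $\nabla\rho_n^\beta\rightharpoonup\nabla\rho^\beta$ and $\rho_n^{\delta/2}\nabla u_n\rightharpoonup\mathbb G$ in $L^2_{\rm loc}$. Set $\nabla u=\rho^{-\delta/2}\mathbb G$ on $\{\rho>0\}$. The chain rule passes to the limit, since its coefficients are bounded and converge a.e. The bounds pass to the limit by lower semicontinuity. The viscous and pressure terms in \eqref{ren} converge by \eqref{strong}, with $2a=\delta$ and $2a=\gamma+1-\delta$ respectively.

For the gravitational term, the mass at distance greater than $R$ contributes at most $Cc_0R^{-2}$ to $\nabla\Psi_n$. For the remaining part, $|g|_{3/2}^2\le|g|_1^{1/3}|g|_{5/3}^{5/3}$ and $q>\frac53$ give $\rho_n\to\rho$ in $L^2_tL^{3/2}_x$ locally. The Hardy--Littlewood--Sobolev inequality for the kernel $|x|^{-2}$ then gives $\rho_n\nabla\Psi_n\to\rho\nabla\Psi$ in $L^1_{\rm loc}$. None of these steps is affected by (i)--(iii).
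\end{proof}

\subsection{Construction of Global Solutions}
We now prove the existence part of Theorem \ref{thm-exist}, in four steps. The approximation uses a cold pressure, as is usual in the BD theory, and the diffusion of $(\rho,\rho u)$ studied in \cite{GP}. To keep it smooth, we interrupt the evolution by short runs of the heat flow.

\step{Step 1. The approximate system.} On the torus $(\RR/10n\mathbb Z)^3$, set
\begin{equation*}
\varepsilon=n^{-5},\quad \kappa=n^{-30},\quad e_n(\rho)=\frac{A\rho^\gamma}{\gamma-1}+\kappa\rho^{-4},\quad
\mathcal N_n=-\frac{G\,\zeta(x/n)}{(|x|^2+n^{-2})^{1/2}}.
\end{equation*}
Note that $|\Delta\mathcal N_n|_1\le C$. With $m=\rho u$, consider
\begin{equation}\label{approx}
\begin{cases}
\rho_t+\dive m=\varepsilon\Delta\rho+\varepsilon,\\
m_t+\dive(m\otimes u)+\rho\nabla\big(e_n'(\rho)+\mathcal N_n*\rho\big)=\dive(2a_1\rho D(u))+\varepsilon\Delta m.
\end{cases}
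\end{equation}
For the data, mollify $\zeta(x/n)^2(\rho_0,\rho_0u_0)$ at scale $1/n$ and add $(n^{-4},0)$.

Let $E_n[\rho,w]=\int(\frac12\rho|w|^2+e_n(\rho)+\frac12\rho\,\mathcal N_n*\rho)$ and $v=u+2a_1\nabla\log\rho$. By the convexity of $|m|^2/\rho$, the data satisfy $\limsup_nE_n[\rho,u]\le E[\rho_0,u_0]$ and $E_n[\rho,v]\le C$. For $t\le n$, the mass is $\int\rho_0+o(1)$. Moreover,
\begin{equation}\label{hls}
\Big|\int\rho\,\mathcal N_n*\rho\Big|\le C|\rho|_1^{2/3}\int\rho^{4/3}.
\end{equation}
Since $\gamma>\frac43$, the functional $E_n+C$ controls the kinetic and internal energies.

\step{Step 2. Three contributions to the energies.} Let $w=u$ or $w=v$, and put $I[w]=\int\rho|\nabla w|^2$. By \eqref{sob},
\begin{equation*}
\Big|\int\rho\,\Delta\mathcal N_n*\rho\Big|\le C\int\rho^2\le\frac12\int e_n''|\nabla\rho|^2+C.
\end{equation*}

First, the terms of \eqref{approx} without $\varepsilon$ act as in \eqref{energy}--\eqref{bd}. They contribute $-2a_1\int\rho|D(u)|^2$ to $\frac{\mathrm d}{\mathrm dt}E_n[\rho,u]$. To $\frac{\mathrm d}{\mathrm dt}E_n[\rho,v]$ they contribute at most
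\begin{equation*}
-2a_1\int\rho|\nabla u-D(u)|^2-a_1\int e_n''|\nabla\rho|^2+C.
\end{equation*}

Second, suppose that $(\rho,m)$ solves the heat equation in a variable $s$. Then so does $\rho v=m+2a_1\nabla\rho$, and for every $\varphi\in C^2$,
\begin{equation}\label{heat}
\partial_s(\rho\varphi(w))=\Delta(\rho\varphi(w))-\rho\sum_l\varphi''(w)(\partial_lw,\partial_lw).
\end{equation}
Hence $\frac{\mathrm d}{\mathrm ds}E_n[\rho,w]\le-I[w]+C$. The terms $\varepsilon\Delta$ in \eqref{approx} contribute $\varepsilon$ times this derivative.

Third, the source $\varepsilon$ contributes
\begin{equation*}
\varepsilon\int\Big(e_n'+\mathcal N_n*\rho-\frac12|w|^2\Big)\le C\varepsilon n^3-4\varepsilon\kappa\int\rho^{-5}.
\end{equation*}

\step{Step 3. Construction on $[0,n]$.} Let $\tau>0$ be chosen below, and let $t_k=k\tau$, $k\ge0$. At time $t_k$, run the heat flow on $(\rho,m)$ until the first moment $s_k\ge0$ at which $I[u]+I[v]\le n^2$. This moment is finite, since the heat flow converges to a constant state. Then solve \eqref{approx} on $[t_k,t_{k+1}]$. Define
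\begin{equation*}
S(t)=\sum_{t_k\le t}s_k,\qquad \fh_w=\varepsilon I[w]\dd t+\sum_k\Big(\int_0^{s_k}I[w]\dd s\Big)\delta_{t_k}.
\end{equation*}
As long as the solution is smooth and $t\le n$, Step 2 gives
\begin{align}
&E_n[\rho,u](t)+\int_0^t\!\!\int\big(2a_1\rho|D(u)|^2+4\varepsilon\kappa\rho^{-5}\big)+\fh_u([0,t])
\le E[\rho_0,u_0]+CS(t)+o(1),\label{est1}\\
&E_n[\rho,v](t)+a_1\int_0^t\!\!\int\big(2\rho|\nabla u-D(u)|^2+e_n''|\nabla\rho|^2\big)+\fh_v([0,t])
\le C(1+t+S(t)).\label{est2}
\end{align}
Since $n^2S(t)\le(\fh_u+\fh_v)([0,t])$, we get $S(t)\le C/n$ for large $n$.

After each run of the heat flow, $\int\rho|\nabla^2\log\rho|^2\le Cn^2$. This integral controls $|\nabla^2\sqrt\rho|_2^2$ (see \cite{Jun}), so $\|\sqrt\rho\|_{C^{1/2}}\le C(n)$. If $\min\sqrt\rho=a$ is small, then $\sqrt\rho\le2a$ on a ball of radius $a^2/C(n)$. Hence $\int\rho^{-4}\ge a^{-2}/C(n)$, and \eqref{est1} gives $a\ge1/C(n)$. Therefore $\sigma=\log\rho$ satisfies $\|\sigma\|_{H^2}+\|u\|_{H^1}\le C(n)$, independently of $k$ and $\tau$.

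In the variables $(\sigma,u)$, system \eqref{approx} is semilinear parabolic:
\begin{align*}
\sigma_t-\varepsilon\Delta\sigma&=-\dive u-u\cdot\nabla\sigma+\varepsilon|\nabla\sigma|^2+\varepsilon e^{-\sigma},\\
u_t-(a_1+\varepsilon)\Delta u-a_1\nabla\dive u&=(2\varepsilon\nabla\sigma-u)\cdot\nabla u+2a_1D(u)\nabla\sigma\\
&\quad-\nabla\big(e_n'(e^\sigma)+\mathcal N_n*e^\sigma\big)-\varepsilon e^{-\sigma}u.
\end{align*}
For $U=(\nabla\sigma,u)$, the quadratic terms obey $\big||U||\nabla U|\big|_2\le C(n)\|U\|_{H^1}^{3/2}\|U\|_{H^2}^{1/2}$. So, for $\Lambda=\Lambda(n)$ large, $Y=\|\sigma\|_{H^2}^2+\Lambda\|u\|_{H^1}^2$ satisfies
\begin{equation*}
Y'+C(n)^{-1}\|U\|_{H^2}^2\le\mathcal F_n(Y)
\end{equation*}
with $\mathcal F_n$ continuous. Higher norms stay finite while $U\in L^2_tH^2\subset L^2_tL^\infty$. Thus the smooth solution exists for a time that depends only on $n$. We take $\tau$ equal to this time, and the construction reaches $t=n$.

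\step{Step 4. The limit.} Between the times $t_k$,
\begin{align*}
&(\rho\varphi(u))_t+\dive\big(\rho u\varphi(u)-\TT\varphi'(u)\big)+\varphi'(u)\cdot(\nabla P+\rho\nabla\mathcal N_n*\rho)\\
&\quad=-\TT:\nabla(\varphi'(u))-\varepsilon\rho\sum_l\varphi''(\partial_lu,\partial_lu)
+\varepsilon\Delta(\rho\varphi)+\varepsilon(\varphi-u\cdot\varphi')+5\kappa\varphi'\cdot\nabla\rho^{-4}.
\end{align*}
The jump at $t_k$ is the integral of \eqref{heat} over $0\le s\le s_k$. The terms containing $\varphi''$ satisfy the bound in \eqref{ren} with
\begin{equation*}
\fd_n=C\Big(\int\rho|D(u)|^2\Big)\dd t+C\fh_u,\qquad
\fm_n=\fd_n+C\Big(\int\big(|\nabla\rho^{\gamma/2}|^2+\rho|\nabla u|^2\big)\Big)\dd t.
\end{equation*}
By \eqref{est1}--\eqref{est2}, $\fd_n([0,n])\le C$ and $\fm_n([0,T])\le C(1+T)$.

The other terms are errors of the type allowed in Lemma \ref{compact}. For those containing $\varepsilon$ or $s_k$, this follows from $\varepsilon\to0$ and $S(n)\to0$. For the cold pressure, \eqref{est1} and H\"older's inequality give
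\begin{equation*}
\kappa\int_0^n\!\!\int\rho^{-4}\le C\kappa\,n^{4/5}(\varepsilon\kappa)^{-4/5}\to0.
\end{equation*}
Together with \eqref{est2}, this yields
\begin{equation*}
\int_0^T\!\!\int\kappa|\nabla\rho^{-4}|\le4\Big(\kappa\int_0^T\!\!\int\rho^{-4}\Big)^{\frac12}\Big(\kappa\int_0^T\!\!\int\rho^{-6}|\nabla\rho|^2\Big)^{\frac12}\to0.
\end{equation*}

Lemma \ref{compact} now produces a global renormalized solution. Its mass is $\int\rho_0$, so no mass is lost in the limit. Thus $\rho_n(t)\to\rho(t)$ in $L^1\cap L^{6/5}$ for a.e. $t$, the potential energies converge, and \eqref{est1} gives the energy inequality. \qed

\section{Decomposition into Rigid Bodies}\label{sec-bodies}

In \S\ref{sec-bodies}--\S\ref{sec-lock}, $(\rho,u)$ is a renormalized solution on $\RR$ with mass $M>0$ and $\fd=0$. Thus $D(u)=0$, and the left side of \eqref{ren} vanishes. At this stage, $\{\rho>0\}$ is only a measurable set.

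\begin{Proposition}\label{bodies}
The following statements hold.
\begin{enumerate}
\item[{\rm(i)}] $\rho\in C^1(\RR^4)$, and $h$ is bounded and Lipschitz in $x$, uniformly in $t$. The function $\Psi$ is $C^3$ in $x$ and $\Psi_t$ is $C^2$ in $x$, with derivatives continuous in $(t,x)$. For each $t$, the functions $h,\nabla h,\Psi,\nabla\Psi,\nabla^2\Psi$ tend to zero as $|x|\to\infty$.
\item[{\rm(ii)}] The components $\Omega_k(t)$ of $\{\rho(t)>0\}$, called \emph{bodies}, are bounded. Each moves rigidly with a velocity $u_k=\omega_k\times x+c_k(t)$, where $\omega_k$ is constant and $c_k\in C^2$.
\item[{\rm(iii)}] Let $X_k=\partial_t+u_k\cdot\nabla$. There is a polynomial $Q_k$ in $x$, with $C^1$ coefficients and quadratic part $\frac12|\omega_k\times x|^2$, such that
\begin{equation}\label{Q}
\nabla Q_k=-X_ku_k\quad\text{in }\RR^4,\qquad h=H_k:=Q_k-\Psi\quad\text{in }\Omega_k(t).
\end{equation}
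\item[{\rm(iv)}] $|\omega_k|^2\le2\pi G\max_{\Omega_k}\rho$, and each compact subset of $\RR^4$ meets only finitely many bodies.
\end{enumerate}
\end{Proposition}

\begin{proof}
The proof has four steps.

\step{Step 1. A convexity inequality.} Since $|\nabla\rho|+\rho|\nabla u|\in L^1_{\rm loc}$, the chain rule extends to $\rho\varphi(u)$ for $\varphi\in C^2_{\rm c}$. As $\dive u=0$, \eqref{ren} becomes
\begin{equation*}
(\rho\varphi(u))_t=-\varphi(u)\,u\cdot\nabla\rho-\rho\varphi'(u)\cdot\big(u\cdot\nabla u+\nabla(h+\Psi)\big).
\end{equation*}
So $\rho\varphi(u)\in W^{1,1}_{\rm loc}(\RR^4)$. If $F\in C^1_{\rm c}((0,\infty)\times\RR^3)$ and $k$ is large, then $F(\rho,u)$ is a $C^1_{\rm c}$ function of $(\rho\zeta(u/k),\rho u\zeta(u/k))$. Hence $F(\rho,u)\in H^1_{\rm loc}(\RR^4)$, and the chain rule holds in space-time with
\begin{equation*}
\rho_t=-u\cdot\nabla\rho,\qquad u_t=-u\cdot\nabla u-\nabla(h+\Psi).
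\end{equation*}

Fix a unit vector $e$. Let $u_e=u\cdot e$ and $\chi=F(\rho,u)\psi$, where $F\ge0$ and $0\le\psi\in C_{\rm c}^\infty(\RR^4)$. Where $(\rho,u)\in\supp F$, the function $u_e$ and its derivatives agree with those of an $H^1_{\rm loc}$ function. We may therefore use $\iint\partial_au_e\,\partial_bg=\iint\partial_bu_e\,\partial_ag$ for $g=\chi$ and $g=u_l\chi$. Since $\partial_eu_e=0$ and $\partial_lu_e=-\partial_eu_l$,
\begin{align*}
\iint\partial_e(h+\Psi)\,\partial_e\chi
&=-\iint\partial_tu_e\,\partial_e\chi-\sum_l\iint\partial_lu_e\big(\partial_e(u_l\chi)-\chi\partial_eu_l\big)\\
&=-\iint\chi|\partial_eu|^2\le0.
\end{align*}
This is a directional form of Raychaudhuri's identity \cite{Ray}.

Take $F=b(\rho)\zeta(u/k)\zeta(\rho/l)$, where $b$ is nondecreasing, $b=0$ near $0$, and $b=1$ near infinity. Let $k\to\infty$ and then $l\to\infty$. The errors vanish, because $|\nabla(h+\Psi)||\nabla\rho|/\rho$ is locally integrable on $\{\rho\ge1\}$. Drop the nonnegative term $b'(\rho)\partial_e\rho\,\partial_eh\,\psi$, integrate by parts, and let $b\uparrow1$. We obtain, for a.e. $t$ and every $e$,
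\begin{equation}\label{convex}
\partial_e^2h\ge-\mathbf 1_{\{\rho>0\}}\partial_e^2\Psi\qquad\text{in }\mathcal D'(\RR^3).
\end{equation}

\step{Step 2. Uniform bounds.} By \eqref{convex}, $h+\Psi$ is subharmonic. It belongs to $L^\alpha+L^6$, so its means over large balls tend to zero, and $h\le-\Psi$. For a.e. $t$, we have $\rho\in L^{6\beta}$ with $6\beta>3$. Hence $\Psi$ and $\rho$ are bounded, and
\begin{equation*}
|\rho|_\infty^{\gamma-1}\le C|\Psi|_\infty\le CM^{2/3}|\rho|_\infty^{1/3}.
\end{equation*}
Since $\gamma>\frac43$, this gives $|\rho|_\infty\le C(M)$.

In one variable, $g''\ge-k$ implies $|g'(s)|\le C\int_{s-1}^{s+1}(|g|+|k|)$. So \eqref{convex} gives $|\nabla h|_r\le C(|h|_r+|\nabla^2\Psi|_r)$ for $1\le r\le\infty$. The case $r=4$ shows that $h$ is uniformly H\"older continuous. Then $\nabla^2\Psi$ is bounded and uniformly H\"older continuous, and the case $r=\infty$ shows that $h$ is uniformly Lipschitz.

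By weak continuity in time, $\rho$ is continuous on $\RR^4$. The above bounds, and $\nabla^2h\ge-C$, then hold for all $t$. An integrable Lipschitz function tends to zero at infinity, and the decay in (i) follows.

\step{Step 3. Rigid motion.} In a small cylinder contained in the open set $\{\rho>0\}$, we have $u(t)\in H^1$ and $D(u)=0$. So $u=\omega(t)\times x+c(t)$, with bounded coefficients. By \eqref{cnsp}, they are Lipschitz, and $u_t+u\cdot\nabla u=-\nabla(h+\Psi)$. Taking the curl gives $\dot\omega=0$.

Along a particle path, $\rho$ is constant and the acceleration is bounded. Hence the paths exist for all time. The flow is a homeomorphism from $\{\rho(0)>0\}$ onto $\{\rho(t)>0\}$ and a local isometry. It therefore moves each component rigidly, and \eqref{Q} holds. Note that $\Omega_k(t)$ is a component of $\{H_k(t)>0\}$, and that
\begin{equation}\label{lapH}
\Delta H_k=2|\omega_k|^2-f(h)\qquad\text{in }\RR^3.
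\end{equation}

\step{Step 4. Boundedness and local finiteness.} Suppose that $\Omega_k$ is unbounded. If $\omega_k\ne0$, take a distant point $x\in\Omega_k$ and a unit vector $e\perp\omega_k$ with $\partial_eH_k(x)\ge0$. Near $x$ we have $\partial_e^2H_k\ge\frac12|\omega_k|^2$. So $x+e\in\Omega_k$ and $h(x+e)\ge\frac14|\omega_k|^2$, contrary to the decay of $h$. If $\omega_k=0$, then $Q_k=h+\Psi$ is affine, and the decay in (i) gives $Q_k=0$. Then $h=-\Psi$ on all of $\RR^3$, and $\rho\ge c|x|^{-\alpha}$ is not integrable. Thus every body is bounded. Evaluating \eqref{lapH} at the maximum of $h$ in $\Omega_k$ gives the bound on $\omega_k$, which is Poincar\'e's bound.

Suppose that infinitely many bodies $\Omega_k(t_k)$ meet $B_R$, with $t_k\to t$. Their masses tend to zero, so $\max_{\Omega_k}h\to0$ and $\omega_k\to0$. Moving from a point of $\Omega_k$ in the direction of $\nabla h$, and using $|\nabla^2H_k|\le C$, we find $|\nabla h|^2\le C\max_{\Omega_k}h\to0$ in $\Omega_k$. By \eqref{lapH} and $\alpha>1$,
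\begin{equation*}
\int_{\Omega_k}|\nabla h|^2\le\int_{\Omega_k}f(h)h\le o(1)\int_{\Omega_k}h^2.
\end{equation*}
By the Poincar\'e inequality, the diameters tend to infinity. Along a subsequence, $Q_k(t_k)$ converges to an affine function $Q$. On every sphere $|x|=R'>R$ there is then a point where $Q-\Psi(t)$ vanishes to first order. Letting $R'\to\infty$ gives $Q=0$, which contradicts $\Psi<0$. This proves (iv).

Finally, in $\Omega_k$ we have $4\pi G\nabla\rho=f'(h)\nabla H_k$ and $\rho_t=-u_k\cdot\nabla\rho$. These vanish on $\partial\Omega_k$. By local finiteness, $\rho\in C^1$, with derivatives locally H\"older continuous in $x$. The regularity of $\Psi$ and of $\Psi_t=G\dive(|x|^{-1}*\rho u)$ follows from Schauder estimates. That of $Q_k$ and $c_k$ follows from \eqref{Q}.
\end{proof}

\section{Tidal Locking}\label{sec-lock}

This section proves Theorem \ref{thm-rigid}. The goal is to show that $X_k\rho=0$ in all of $\RR^4$, for every $k$.

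\subsection{Relative Motion of Two Bodies}
Define $W_k=X_kH_k$ on $\RR^4$. It vanishes to first order on $\overline\Omega_k$. The polynomial $X_kQ_k$ is affine in $x$. For two bodies $j\ne k$, write
\begin{equation*}
K=u_k-u_j,\qquad K'=X_jK-\omega_j\times K,\qquad Z=Q_k-Q_j=H_k-H_j,\qquad \sn=\omega_j\times\omega_k.
\end{equation*}
The field $K'$ is the time derivative of $K$ in the frame carried by body $j$. It is a Killing field with angular velocity $-\sn$. From \eqref{Q} and \eqref{lapH},
\begin{align}
&\nabla Z=-K'-(\omega_j+\omega_k)\times K,\qquad X_kZ-X_jZ=K\cdot\nabla Z=-K\cdot K',\label{Z}\\
&W_k-W_j=K\cdot\nabla H_k+X_jZ=K\cdot\nabla H_j+X_kZ,\label{WW}\\
&\Delta W_j=-f'(h)(W_j+X_jZ)\ \text{ in }\Omega_k,\qquad \Delta W_j=0\ \text{ on }\{\rho=0\}.\label{lapW}
\end{align}
The quadratic parts of $X_jZ$ and $X_kZ$ are, respectively,
\begin{equation}\label{quad}
(\omega_k\cdot x)(\sn\cdot x)\qquad\text{and}\qquad(\omega_j\cdot x)(\sn\cdot x).
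\end{equation}
We call $j,k$ \emph{locked} at a given time if $X_jZ\equiv X_kZ\equiv0$ at that time. By \eqref{quad}, $X_jZ\equiv0$ implies $\sn=0$. We say that $j,k$ \emph{touch} if the contact set $\overline\Omega_j\cap\overline\Omega_k$ is not empty.

For each pair $j,k$ and each ball $B$ with rational center and radius in the frame of $j$, consider the conditions
\begin{equation}\label{closed}
\begin{gathered}
\text{$j,k$ touch};\qquad \partial\Omega_j\cap B\subset\overline\Omega_k;\qquad W_j=W_k=0\text{ on }B;\\
K\equiv0;\qquad K'\equiv0;\qquad Z\equiv0;\qquad K\cdot(\omega_k-\omega_j)\equiv0.
\end{gathered}
\end{equation}
Each of them defines a closed set of times. We call $t_0$ \emph{generic} if it lies on the boundary of none of these sets. Generic times are dense by Baire's theorem. If a condition in \eqref{closed} holds at a generic time, it holds at all nearby times. \emph{Until \S\ref{subsec-end}, we work at a fixed generic time $t_0$.}

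\begin{Lemma}\label{contact}
{\rm(i)} At every time, $Z=X_jZ=X_kZ=K\cdot K'=0$ on the contact set of $j$ and $k$.

{\rm(ii)} If $K'\equiv0$, then $X_jZ=X_kZ$ is independent of $x$. If, in addition, $j,k$ touch, they are locked.
\end{Lemma}

\begin{proof}
At a contact point, $Z=0$ and $X_jH_k=X_jZ$. Suppose that $X_jZ\ne0$ there. Then, near this point, body $k$ fills the space-time region $\{H_k>0\}$, and the integral curve of $X_j$ through the point enters this region. That curve stays in $\overline\Omega_j$, which is impossible. Exchanging $j$ and $k$ and using \eqref{Z} gives (i).

In (ii), $K'\equiv0$ near $t_0$ and $\sn=0$. By \eqref{Z}, $\nabla Z$ is at rest in the frame of $j$. Hence $\nabla X_jZ=0$.
\end{proof}

\subsection{Boundaries and Neighbors}

\begin{Lemma}\label{piece}
Let $\Sigma\subset\partial\Omega_k$ be closed and of dimension two. Then there is a ball $B$ such that $S=\partial\Omega_k\cap B$ is a $C^2$ surface contained in $\Sigma$, and $\Omega_k$ contains at least one of the two sides of $S$ in $B$.
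\end{Lemma}

\begin{proof}
We use Lemma \ref{top}. If $\Sigma\cap\{\nabla H_k\ne0\}$ has dimension two, the claim follows from the implicit function theorem. Otherwise, $\Sigma_0=\Sigma\cap\{\nabla H_k=0\}$ has dimension two.

Suppose that $\omega_k\ne0$. By \eqref{lapH}, near each point of $\Sigma_0$ we have $\partial_e^2H_k>0$ for some $e$. So $\Sigma_0$ lies locally in a $C^2$ surface $\{\partial_eH_k=0\}$, and it contains an open piece $S$ of one such surface. By convexity in the direction $e$, $H_k>0$ on both sides of $S$. The claim follows.

Suppose that $\omega_k=0$. We show that this cannot happen. Away from the closures of the bodies $i$ with $Q_i\not\equiv Q_k$, we have $|\Delta H_k|\le C|H_k|$. There $\Sigma_0$ has dimension at most one, by Lemma \ref{uc}(ii). So $\Sigma_0\cap\overline\Omega_i$ has dimension two for one such $i$. On this set, $Q_i-Q_k=0$ and $\nabla H_i=\nabla(Q_i-Q_k)$. The polynomial $Q_i-Q_k$ vanishes to first order at most on a line. Hence $\Sigma_0$ contains a regular piece $S$ of $\partial\Omega_i$, with $\Omega_i$ on one side.

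If a second such body met $S$ in dimension two, the same argument would show that it fills the other side of a smaller piece. That would leave no room for $\Omega_k$. So, after shrinking $S$, we have $|\Delta H_k|\le C|H_k|$ on the other side. By Lemma \ref{uc}(i), $H_k=0$ there. Then $\Omega_k$ meets neither side of $S$, a contradiction.
\end{proof}

A \emph{vacuum region} is a component $V$ of $\RR^3\setminus\supp\rho(t_0)$. Body $k$ \emph{faces} $V$ if $\partial V\cap\partial\Omega_k$ has dimension two. Two distinct bodies are \emph{neighbors} if they face the same vacuum region, or if their contact set has dimension two.

A \emph{symmetry} of body $k$ is a Killing field $\xi$ with $\xi\cdot\nabla H_k=0$ in $\Omega_k$. Its flow preserves the bounded set $\Omega_k$. Hence \emph{every nonzero symmetry is a rotation}.

\begin{Lemma}\label{pass}
Let $w\in C^2(\RR^3)$ satisfy $|\Delta w|\le C|w|$ in $\Omega_k$ and $\Delta w=0$ on $\{\rho=0\}$.
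\begin{enumerate}
\item[{\rm(i)}] If $w$ vanishes to first order on a closed subset of $\partial\Omega_k$ of dimension two, then $w=0$ in $\Omega_k$.
\item[{\rm(ii)}] If $w=0$ in $\Omega_k$ and $k$ faces $V$, then $w=0$ in $V$.
\end{enumerate}
This applies to $W_k$, and to $\xi\cdot\nabla H_k$ for every Killing field $\xi$.
\end{Lemma}

\begin{proof}
Part (i) follows from Lemmas \ref{piece} and \ref{uc}(i). For (ii), take a piece $S\subset\partial V\cap\partial\Omega_k$ from Lemma \ref{piece}. Another body meeting $S$ in dimension two would fill the second side of a smaller piece, which is impossible on $\partial V$. So some ball centered on $S$ meets no other body. Apply Lemma \ref{uc}(i) in this ball, and then in $V$.
\end{proof}

Consequently, if $j,k$ are neighbors, then $W_j$ and $W_k$ vanish to first order on two-dimensional subsets of both $\partial\Omega_j$ and $\partial\Omega_k$. By \eqref{WW} and Lemmas \ref{contact}(ii) and \ref{pass}(i),
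\begin{equation}\label{locked-sym}
\begin{gathered}
\text{neighbors with $K\equiv0$ are locked,}\\
\text{and for locked neighbors, $K$ is a symmetry of both bodies.}
\end{gathered}
\end{equation}

\begin{Lemma}\label{chain}
Any two bodies are joined by a finite chain of neighbors. If both closures contain a point $x$, the chain can be chosen among the bodies whose closures contain $x$.
\end{Lemma}

\begin{proof}
Let $O$ be $\RR^3$ for the first claim. For the second, let $O$ be a ball about $x$ meeting only those closures that contain $x$. Suppose that the bodies meeting $O$ split into two nonempty classes, with no neighbors across the classes.

Let $V'$ be a component of $O\setminus\supp\rho$. Its boundary disconnects every small ball centered on $\partial V'\cap O$, so it has dimension two in every such ball. By Lemma \ref{top}, each point of $\partial V'\cap O$ lies on the boundary of a body that faces the vacuum region containing $V'$. All these bodies belong to one class, and we assign $V'$ to that class.

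The closures of the bodies of a class, together with the components assigned to it, form a relatively closed subset of $O$. These two sets cover $O$. They intersect only in contact sets of dimension at most one. So a closed set of dimension at most one disconnects $O$, contrary to Lemma \ref{top}.
\end{proof}

For a vacuum region $V$, let $\fg(V)$ be the Lie algebra of Killing fields $\xi$ such that $\xi\cdot\nabla\Psi$ is affine in $V$. Equivalently, $\xi$ preserves the tidal tensor $\nabla^2\Psi$ there.

Suppose that $j,k$ face $V$. On a ball in $V$ carried by $j$, we have $W_j=W_k=0$ for $t$ near $t_0$. On this ball, $\nabla^2\Psi$ is therefore at rest in the frame of $j$, and $K\cdot\nabla\Psi=X_kQ_k-X_jQ_j$ is affine. Hence, in the frame of $j$,
\begin{equation}\label{ing}
K(t)\in\fg(V)\quad\text{for $t$ near $t_0$},\qquad\text{and so}\qquad K'\in\fg(V).
\end{equation}

\subsection{Exclusion of Two Exceptional Potentials}
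The algebra $\fg(V)$ is large when $\Psi$ is quadratic in $V$, or is the potential of a point mass there. To treat these cases, we continue the boundary of a body past its possible contact points.

\begin{Lemma}\label{CK}
Let $H^0$ be real analytic in an open set, and let $S$ be a connected component of $\{H^0=0,\ \nabla H^0\ne0\}$. Suppose that a nonempty open part of $S$ lies in $\partial\Omega_k$, and that $\nabla H_k=\nabla H^0$ on this part. Then both properties hold on all of $S$. In particular, $S$ is bounded.
\end{Lemma}

\begin{proof}
Fix $x\in S$, and choose coordinates with $\partial_3H^0(x)>0$. Near $x$, on the side $H^0>0$, we solve
\begin{equation*}
\Delta w=2|\omega_k|^2-f(w),\qquad (w,\nabla w)=(0,\nabla H^0)\ \text{ on }S.
\end{equation*}
We use the hodograph transform (as in \cite{KN}), writing $w(x',y(x',s))=s$. The equation becomes
\begin{equation*}
\frac{1+|\nabla'y|^2}{y_s^2}\,y_{ss}-\frac{2\nabla'y\cdot\nabla'y_s}{y_s}+\Delta'y=\big(f(s)-2|\omega_k|^2\big)y_s,
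\end{equation*}
with analytic data at $s=0$. It is continuous in $s\ge0$ and analytic in the other arguments. By Lemma \ref{nn}, it has a local solution. This gives a neighborhood $O$ of $x$ and a solution $w$, of class $C^2$ up to $S$, which is positive in the connected set $O^+=O\cap\{H^0>0\}$.

Suppose that the two properties hold on an open part of $S\cap O$. Since $f\in C^1$, Lemma \ref{uc}(i) gives $w=H_k$ on the adjacent component of $O^+\cap\Omega_k$. As $w>0$, this component has no boundary in $O^+$, so it equals $O^+$. Thus the properties hold on all of $S\cap O$. The lemma follows because $S$ is connected.
\end{proof}

\begin{Lemma}\label{except}
Let $V$ be faced by at least two bodies, one of which is $k$. Then{\rm:}
\begin{enumerate}
\item[{\rm(i)}] $\Psi$ is not a polynomial of degree at most two in $V${\rm;}
\item[{\rm(ii)}] $H_k$ is not of the form $\mu|x-x_0|^{-1}+\frac12|\omega_k\times(x-x_0)|^2+c$ in $V$.
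\end{enumerate}
\end{Lemma}

\begin{proof}
\textbf{Step 1. Proof of (i).} Otherwise, $H_k$ agrees in $V$ with a polynomial $H^0$ of degree at most two, and $\Delta H^0\ge0$. By Lemma \ref{pass}(i), $H^0$ is invariant under no translation. So it has at most one critical point. By Lemmas \ref{piece} and \ref{CK}, $\partial V$ meets a bounded regular component $S$ of the quadric $\{H^0=0\}$. Hence $S$ is an ellipsoid, and $\Omega_k$ lies along its outer side.

On $S$ we have $\nabla\Psi=\nabla(Q_k-H^0)$, and $Q_k-H^0$ is harmonic. By the divergence theorem, $S$ encloses no mass. Thus $V$ is the interior of $S$, and only $k$ faces it. This is a contradiction.

\step{Step 2. The surfaces in (ii).} Suppose that $H_k$ has this form. By (i), $\mu\ne0$. Take $x_0=0$ and $r=|x|$. Then $\fg(V)$ consists of the fields $\omega\times x$. By \eqref{ing} and \eqref{Z}, $\nabla(Q_i-Q_k)(0)=0$ for every body $i$ facing $V$. So, in $V$,
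\begin{equation*}
H_i=H_i^0:=\mu r^{-1}+\tfrac12|\omega_i|^2r^2\sin^2\vartheta_i+c_i,
\end{equation*}
where $\vartheta_i$ is the angle between $x$ and $\omega_i$. The singular zeros of $H_i^0$ form at most a circle.

Let $\Sigma_i$ be the closure of the union of the open regular pieces of $\{H_i^0=0\}$ contained in $\partial V\cap\partial\Omega_i$. Since $\partial V$ has dimension two near each of its points, Lemma \ref{piece} shows that the $\Sigma_i$ are nonempty and cover $\partial V$. By Lemma \ref{CK}, each piece lies in a bounded regular component of $\{H_i^0=0\}$.

If $\mu<0$, then $H_i^0$ increases along rays. A bounded component is then a closed surface around the origin. It encloses the mass $\mu/G<0$, which is impossible.

So $\mu>0$. Then $H_i^0$ is strictly convex along rays and nondecreasing in $\sin\vartheta_i$. A regular component that contains the second zero on some ray is unbounded, because that zero tends to infinity as the ray approaches the axis. If some ray has no zero, the first and second zeros belong to the same regular components. Hence every ray has a zero, and $\Sigma_i$ lies in the topological sphere $S_i$ formed by the first zeros. At the regular points of $S_i$ we have $\partial_rH_i^0<0$.

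\step{Step 3. Conclusion of (ii).} Let $x\in\Sigma_i$. Since $\nabla^2H_i(x)=\nabla^2H_i^0(x)$, the function $H_i$ is uniformly convex along rays near $x$. So the inward radial segments of a fixed length, starting at nearby regular points of the pieces, lie in $\Omega_i$. On them, $H_i$ is at least a fixed multiple of the squared distance to the starting point. In the limit, a short open inward segment starting at $x$ lies in $\Omega_i$.

Therefore the sets $\Sigma_i$ are pairwise disjoint, and each is a union of components of $\partial V$. By Lemma \ref{top}, $\Sigma_i$ contains the boundary of the component of $\RR^3\setminus V$ that contains $\Omega_i$. So $\Sigma_i$ disconnects $\RR^3$, and $\Sigma_i=S_i$. Thus $S_i\subset\partial V$, and $V$ lies outside $S_i$. Two disjoint spheres around the origin cannot both have these properties.
\end{proof}

By Lemmas \ref{except}(i) and \ref{alg}, a vacuum region $V$ faced by two bodies is of one of two types:
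\begin{itemize}
\item[(C)] $\fg(V)$ is contained in the span of the rotation about a line and the translation along it;
\item[(S)] $\Psi+\mu|x-x_0|^{-1}$ is affine in $V$ for some $\mu\ne0$, and $\fg(V)=\{\omega\times(x-x_0)\}$.
\end{itemize}

\subsection{Locking of Neighbors}

\begin{Lemma}\label{surface}
If the contact set of $j$ and $k$ has dimension two, then $j,k$ are locked.
\end{Lemma}

\begin{proof}
By Lemma \ref{contact}, the polynomials $Z,X_jZ,X_kZ$ vanish on a set of dimension two. If $\sn\ne0$, they have a common nonconstant factor. By \eqref{quad}, its leading part is a multiple of $\sn\cdot x$. But the quadratic part of $Z$ equals $-\frac12|\sn|^2$ at $x=\omega_k$, where $\sn\cdot x=0$. So $\sn=0$, and $X_jZ,X_kZ$ are affine.

Suppose that they are not both zero. By Lemma \ref{piece} and genericity, a piece $S$ of $\partial\Omega_j$, carried by $j$, stays in the contact set for $t$ near $t_0$. It lies in a plane $\Pi$, at rest in the frame of $j$, on which $Z,X_jZ,X_kZ$ vanish. The quadratic part of $Z$ is a multiple of the squared distance to a line, so it must be zero. Thus $\omega_k=\pm\omega_j$, and $Z$ is affine. By genericity, $Z\not\equiv0$.

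By \eqref{Z}, $K$ is tangent to $\Pi$ for $t$ near $t_0$. Hence so is $K'$. If $\omega_k=-\omega_j$, then $\nabla Z=-K'$ is both normal and tangent to $\Pi$, which is impossible. So $\omega_k=\omega_j$, and $K$ is independent of $x$. By Lemma \ref{contact} and genericity, $K\ne0$, $K'\ne0$, and $K\cdot K'=0$. Therefore $K(t)$ takes two independent values in the frame of $j$.

Let $\nu$ be the unit normal to $\Pi$. The function $\partial_\nu H_j$ on $S$ is independent of time in this frame. The normal derivative of \eqref{WW} shows that $K(t)\cdot\nabla\partial_\nu H_j$ is constant on $S$ for each $t$. Hence $\partial_\nu H_j$ is affine on $S$. So $\xi\cdot\nabla H_j$ vanishes to first order on $S$ for some translation $\xi$ tangent to $\Pi$. By Lemma \ref{pass}(i), this translation is a symmetry of $j$, which is impossible.
\end{proof}

\begin{Lemma}\label{facing}
Let $j,k$ face the same vacuum region $V$. Then $\sn=0$. If $j,k$ touch, or if $K$ is a rotation, then $K'\equiv0$.
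\end{Lemma}

\begin{proof}
Suppose that $\sn\ne0$. The angular velocities of $K$ and $K'$ are then independent, so $V$ is of type (S). By \eqref{ing}, the center $x_0(t)$ is at rest in both frames for $t$ near $t_0$. By \eqref{Z}, $\nabla Z(x_0)=0$. So, on the ball used for \eqref{ing},
\begin{equation*}
H_i=\mu|x-x_0|^{-1}+\tfrac12|\omega_i\times(x-x_0)|^2+b(t)\cdot(x-x_0)+c_i\qquad(i=j,k),
\end{equation*}
with the same vector $b$. The equations $W_j=W_k=0$ give $\dot b=\omega_j\times b=\omega_k\times b$. Thus $b$ has constant length and is parallel to $\omega_k-\omega_j$. So it is constant and parallel to both $\omega_j$ and $\omega_k$. Hence $b=0$, contrary to Lemma \ref{except}(ii).

So $\sn=0$, and $K'$ is independent of $x$. In type (S), this gives $K'\equiv0$. In type (C), $K=a\xi+s(t)e$, where $\xi$ is the rotation about the line, $e$ is its unit direction, and $a$ is constant. Then $K\cdot K'=s\dot s$. If the bodies touch, Lemma \ref{contact}(i) and genericity give $s\dot s=0$ near $t_0$. If $K$ is a rotation, the last condition in \eqref{closed} gives $s=0$ near $t_0$. In both cases, $K'\equiv0$.
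\end{proof}

\begin{Lemma}\label{trans}
If $j,k$ are joined by a chain of locked neighbors, then they are locked, $W_j=0$ in $\Omega_k$, and $u_k-u_j$ is a symmetry of both bodies.
\end{Lemma}

\begin{proof}
We first prove the following claim.
\begin{equation}\label{axis}
\parbox{0.85\textwidth}{If body $k$ has a neighbor, then any two of its symmetries whose angular velocities $\omega$ satisfy $\omega\times\omega_k=0$ are linearly dependent.}
\end{equation}
Suppose not. Since no translation is a symmetry, the two axes are not parallel. So $\omega_k=0$, and by Lemma \ref{alg} the body is spherically symmetric. By Lemma \ref{pass}(ii), $H_k=\mu|x-x_0|^{-1}+c$ in each vacuum region that $k$ faces. By Lemma \ref{except}(ii), no other body faces that region. If a body $i$ touched $k$ in dimension two, $Q_i-Q_k$ would vanish on a sphere. Its quadratic part is degenerate, so $H_i\equiv H_k$. But $\nabla H_k\ne0$ on that sphere by Hopf's lemma, so the two bodies would overlap. This proves \eqref{axis}.

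Now we show, by induction along the chain, that $X_j(Q_k-Q_j)\equiv0$ and that $W_j=0$ in $\Omega_k$. Assume this for $k$, and let $i$ be a locked neighbor of $k$. By \eqref{WW} and \eqref{locked-sym}, both $\xi=u_k-u_j$ and $u_i-u_k$ are symmetries of $k$. By \eqref{quad} and \eqref{axis}, they are linearly dependent.

If $u_i=u_k$, then $\nabla(Q_i-Q_k)=0$ by genericity and \eqref{Z}. Otherwise, $\xi$ is a multiple of $u_i-u_k$, and $(u_i-u_k)\cdot\nabla(Q_i-Q_k)=0$ by \eqref{Z}. In both cases,
\begin{equation*}
X_j(Q_i-Q_j)=X_j(Q_k-Q_j)+X_k(Q_i-Q_k)-\xi\cdot\nabla(Q_i-Q_k)=0.
\end{equation*}
By \eqref{lapW}, Lemma \ref{pass} applies to $W_j$ for both $k$ and $i$. It gives $W_j=0$ in $\Omega_i$, which completes the induction. The remaining claims follow from \eqref{WW} and by reversing the chain.
\end{proof}

Call the components of $\supp\rho(t_0)$ \emph{clusters}. By Lemmas \ref{contact}, \ref{surface}, and \ref{facing}, neighbors that touch are locked. By Lemma \ref{chain}, Lemma \ref{trans} therefore applies to any two bodies of the same cluster.

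\begin{Lemma}\label{all}
All neighbors are locked.
\end{Lemma}

\begin{proof}
It remains to consider bodies $j,k$ of different clusters that face the same region $V$, with $K\not\equiv0$. Let $E_j,E_k$ be the components of $\RR^3\setminus V$ that contain them. By Lemma \ref{top}, $\partial E_j$ is connected. It lies in $\supp\rho$ and meets $\partial\Omega_j$, so it lies in the cluster of $j$. The same holds for $k$. Hence $E_j\ne E_k$.

\step{Case 1. One of these sets, $E$, is bounded.} Set
\begin{equation*}
\ell=X_kQ_k-X_jQ_j=K\cdot\nabla Q_k+X_jZ,\qquad w=W_j-W_k=K\cdot\nabla\Psi-\ell.
\end{equation*}
The function $\ell$ is affine, $w=0$ in $V$, and $\Delta w=4\pi GK\cdot\nabla\rho$. Let $\rho_E=\rho\mathbf 1_E$, and let $\bar x$ be its center of mass. Since $\partial E\subset\partial V$, the function $w\mathbf 1_E$ is $C^2$ with compact support, and its Laplacian is $4\pi GK\cdot\nabla\rho_E$.

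Testing with the coordinate functions gives $\int\rho_EK=0$, that is, $K(\bar x)=0$. So $K$ is a rotation. By Lemmas \ref{facing} and \ref{contact}(ii), $X_jZ=X_kZ$ is constant, and it equals $\ell(\bar x)$.

By Liouville's theorem, $w\mathbf 1_E=K\cdot\nabla\Psi[\rho_E]$. Since $(K(x)-K(y))\cdot(x-y)=0$, the form $\int g_1\,K\cdot\nabla\Psi[g_2]$ is antisymmetric in $(g_1,g_2)$. Taking $g_1=g_2=\rho_E$ gives $\int\rho_Ew=0$. Taking $(g_1,g_2)=(\rho,\rho_E)$ gives $\int\rho_Ew=-\int\rho_E(w+\ell)$. Hence $\ell(\bar x)=0$, and $j,k$ are locked.

\step{Case 2. Both sets are unbounded.} Then $\partial E_j$ and $\partial E_k$ are unbounded, and so are $V$ and both clusters. Choose distinct bodies $i_l$ in the cluster of $j$, and points $x_l\in\Omega_{i_l}$. By Proposition \ref{bodies},
\begin{equation}\label{far}
|x_l|\to\infty,\qquad\omega_{i_l}\to0,\qquad Q_{i_l}(x_l)\to0,\qquad\nabla Q_{i_l}(x_l)\to0.
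\end{equation}

Suppose that $u_i=u_j$ throughout the cluster. Then $Q_i=Q_j$ throughout the cluster, by \eqref{Z} and Lemma \ref{contact}(i). By \eqref{far}, $Q_j=0$. This is impossible, since $Q_j=\Psi<0$ on $\partial\Omega_j$.

So $\xi=u_i-u_j\not\equiv0$ for some $i$ in the cluster. By Lemma \ref{trans}, $\xi$ is a symmetry of $j$, hence a rotation. Let $e$ be the direction of its axis. For every body $i'$ of the cluster, $\omega_{i'}$ is parallel to $e$, and $u_{i'}-u_j$ is a multiple of $\xi$ by \eqref{axis}. By genericity, $e\cdot u_{i'}=e\cdot u_j$ near $t_0$. So \eqref{Q} shows that the constant $\partial_eQ_{i'}$ is the same for all $i'$. By \eqref{far},
\begin{equation}\label{noacc}
\partial_eQ_j=0.
\end{equation}
By Lemma \ref{pass}(ii), $\xi\cdot\nabla H_j=0$ in $V$. Since $\xi\cdot\nabla Q_j$ is affine, $\xi\in\fg(V)$.

If $V$ were of type (S), the decay of $\Psi$ and $\nabla\Psi$ would give $H_j=\mu|x-x_0|^{-1}+Q_j$ in $V$. The invariance under $\xi$ and \eqref{noacc} would give $\nabla Q_j(x_0)=0$, contrary to Lemma \ref{except}(ii). So $\fg(V)\subset\operatorname{span}\{\xi,e\}$.

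If $e\in\fg(V)$, then $\partial_e\Psi$ is affine in $V$, and it is zero by the decay of $\nabla\Psi$ and $\nabla^2\Psi$. By \eqref{noacc} and Lemma \ref{pass}(i), the translation $e$ would be a symmetry of $j$. So $\fg(V)=\RR\xi$, and $K$ is a multiple of $\xi$. Then $K\cdot\nabla H_j=0$ in $V$, and \eqref{WW} gives $X_kZ\equiv0$. Exchanging $j$ and $k$ gives $X_jZ\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-rigid}}\label{subsec-end}
By Lemmas \ref{chain}, \ref{trans}, and \ref{all}, any two bodies are locked at every generic time. By \eqref{lapW} and Lemma \ref{uc}(i), $W_k\equiv0$ at those times, and by continuity at all times. Taking the Laplacian gives
\begin{equation*}
X_k\rho=0\qquad\text{in }\RR^4\text{, for every }k.
\end{equation*}
Thus each $u_k-u_j$ preserves $\rho(t)$, so it is zero or a rotation. All the $\omega_k$ are parallel. The total momentum $\int\rho u$ is conserved, because $\int\rho\nabla\Psi=0$.

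Suppose that all the $\omega_k$ equal $\omega$. Then all the $u_k$ coincide. If $\omega=0$, the common velocity is constant by conservation of momentum. If $\omega\ne0$, Proposition \ref{bodies} bounds the mass of each body from below. So there are finitely many bodies, and their center of mass moves uniformly.

Suppose that the $\omega_k$ are not all equal, and let $e$ be their common direction. Then $\rho(t)$ is symmetric about a line parallel to $e$. There is only one such line, and all the $u_k$ agree on it and carry it along. Let $\bar x(t)$ be a particle path of $u_1$ on this line. Each body is axisymmetric, so $\int\rho u=M\dot{\bar x}$, and $\bar x$ moves uniformly.

In all cases, $u_k=v_0+\omega_k\times(x-x_0-v_0t)$. Then \eqref{Q} gives \eqref{figure}, and $X_1\rho=0$ gives the formula for $\rho(t,x)$ in Definition \ref{def-fig}. \qed

\section{Resolution for Large Times}\label{sec-final}

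In this section, we combine Lemma \ref{compact} and Theorem \ref{thm-rigid} with the concentration-compactness method of Lions \cite{Lions}.

\subsection{Proof of Theorem \ref{thm-main}}
The proof has three steps.

\step{Step 1. The good times.} Let
\begin{equation*}
\mathcal T=\big\{t>0:\ \fm([t-L,t+L])\le\Lambda L\ \text{ for all }0<L\le t\big\}.
\end{equation*}
By the Hardy--Littlewood maximal inequality, $|[0,T]\setminus\mathcal T|\le C\Lambda^{-1}\fm([0,2T])$. So \eqref{density} holds for large $\Lambda$.

Let $t_n\to\infty$ in $\mathcal T$, and set $(\rho_n,u_n)(t)=(\rho,u)(t_n+t)$. The translated controls satisfy $\fm_n([-L,L])\le\Lambda L$ and $\fd_n([-L,L])\to0$. By Lemma \ref{compact} and Theorem \ref{thm-rigid}, for any points $x_n$, a subsequence of $(\rho_n,\rho_nu_n)(t,\cdot+x_n)$ converges locally to zero or to a figure of equilibrium. By the mass equation, the local masses converge uniformly for $|t|\le L$.

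\step{Step 2. Extraction of the figures.} Suppose that $x_n^1,\dots,x_n^N$ have been chosen, where $N\ge0$. Let $\mu_N$ be the supremum of the masses of all the limits obtained along subsequences with $|x_n-x_n^j|\to\infty$ for every $j\le N$. If $\mu_N=0$, set $N_*=N$ and stop. Otherwise, pass to a subsequence and choose such points $x_n^{N+1}$ whose limit $(\rho^{N+1},u^{N+1})$ has mass at least $\frac12\mu_N$.

The centers diverge from each other, so the masses of the figures add up to at most $M$. If the process does not stop, then $\mu_N\to0$. In that case we set $N_*=\infty$ and take a diagonal subsequence.

\step{Step 3. The remainder.} Fix $N$ and $L$. Let $F_{n,R}$ be the union of the unit lattice cubes at distance at least $R$ from $x_n^1,\dots,x_n^N$. Along a subsequence, any sequence of such cubes either diverges from all these centers or stays at a bounded distance from one of them. Hence
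\begin{equation*}
\limsup_{n\to\infty}\ \sup_{|t|\le L}\ \sup_{\mathcal Q\subset F_{n,R}}\int_{\mathcal Q}\rho_n(t)
\le\mu_N+\sum_{j\le N}\sup_{|t|\le L}\int_{|x|\ge R}\rho^j(t).
\end{equation*}
The last sum tends to zero as $R\to\infty$. Sum \eqref{sob} over the cubes and integrate in time. Since $1<2\beta\le\gamma$,
\begin{equation*}
\limsup_{R\to\infty}\limsup_{n\to\infty}\int_{-L}^L\int_{F_{n,R}}\rho_n^q\le C(\Lambda+c_0)L\,\mu_N^{2/3}.
\end{equation*}
By interpolation with the mass, the integral of $\rho_n^\gamma$ over the same set is bounded in the limit by a constant times a positive power of $\mu_N$. The same holds for $|\rho_nu_n|^p$, because
\begin{equation*}
\iint|\rho_nu_n|^p\le\Big(\iint\rho_n^\gamma\Big)^{\frac1{\gamma+1}}\Big(\iint\rho_n|u_n|^2\Big)^{\frac\gamma{\gamma+1}}.
\end{equation*}

The complement of $F_{n,R}$ lies in the $N$ balls of radius $R+2$ about the centers. On these balls, Lemma \ref{compact} gives strong convergence to the figures. The tails of the figures tend to zero as $R\to\infty$. Letting $n\to\infty$, then $R\to\infty$, and then $N\to N_*$, we obtain \eqref{resolution}. \qed

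\subsection{Completion of the Proof of Theorem \ref{thm-exist}}
The solution was constructed in \S\ref{sec-exist}, and Theorem \ref{thm-main} applies to it. If $E[\rho_0,u_0]<0$, the energy inequality gives $-\frac12\int\rho\Psi\ge|E[\rho_0,u_0]|$ for a.e. $t$. By the analogue of \eqref{hls} on $\RR^3$ and interpolation, $\int\rho^\gamma$ is bounded below by a positive constant. So \eqref{resolution} cannot hold with $N_*=0$. \qed

\appendix
\section{Some Basic Lemmas}\label{app}

This appendix states the classical facts used above. The first concerns unique continuation.

\begin{Lemma}[\cite{Hor,CF}]\label{uc}
Let $w\in C^2(O)$ satisfy $|\Delta w|\le C|w|$ in a connected open set $O\subset\RR^3$.
\begin{enumerate}
\item[{\rm(i)}] If $w$ vanishes on a nonempty open subset, then $w\equiv0$. The same holds if $w$ is $C^2$ up to a piece of a $C^2$ surface with one side in $O$, and vanishes to first order on that piece.
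\item[{\rm(ii)}] If $w\not\equiv0$, then $\{w=0,\ \nabla w=0\}$ has Hausdorff dimension at most one.
\end{enumerate}
\end{Lemma}

The second is the Cauchy--Kovalevskaya theorem with continuous dependence on the evolution variable.

\begin{Lemma}[\cite{Nir,Nis}]\label{nn}
Let $\mathcal F(s,x',U,U')$ be continuous for $s\ge0$, and holomorphic in the other variables in a fixed neighborhood of the data. For analytic data at $s=0$, the system $U_s=\mathcal F(s,x',U,\nabla'U)$ has a local solution that is $C^1$ in $s\ge0$, with values in the analytic functions of $x'$.
\end{Lemma}

The third collects the facts from topology.

\begin{Lemma}[\cite{HW,Kur}]\label{top}
In $\RR^3$, the following statements hold.
\begin{enumerate}
\item[{\rm(i)}] The dimension of a set is at most its Hausdorff dimension. A countable union of closed sets of dimension at most one has dimension at most one. A subset of a surface has dimension two if and only if it has interior points in the surface.
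\item[{\rm(ii)}] A relatively closed set of dimension at most one does not disconnect a connected open set. A proper closed subset of a topological sphere does not disconnect $\RR^3$.
\item[{\rm(iii)}] If $V$ is open and connected, each component of $\RR^3\setminus V$ has a connected boundary, contained in $\partial V$.
\end{enumerate}
\end{Lemma}

The last describes the possible symmetries of a tidal tensor.

\begin{Lemma}\label{alg}
A Lie algebra $\fg$ of Killing fields either contains two independent translations, or equals $\{\omega\times(x-x_0)\}$ for some $x_0$, or is contained in the span of the rotation about a line and the translation along it.

Suppose that $\fg$ preserves $\nabla^2\Psi$, where $\Psi$ is harmonic in a connected open set. In the first case, $\Psi$ is a polynomial of degree at most two. In the second case, $\Psi+\mu|x-x_0|^{-1}$ is affine for some $\mu$.
\end{Lemma}

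\begin{proof}
The angular velocities of the elements of $\fg$ form a subalgebra of $\mathfrak{so}(3)$, of dimension $0$, $1$, or $3$. This subalgebra leaves the space of constant fields in $\fg$ invariant. Assume that this space has dimension at most one. Dimensions $0$ and $1$ then give the third case. In dimension $3$, there are no translations, so $\fg\cong\mathfrak{so}(3)$. The corresponding group is compact and has a fixed point.

In the first case, all entries of $\nabla^2\Psi$ but one are constant in a suitable basis, and the trace is zero. In the second case, with $x_0=0$, the invariant trace-free tensor $\nabla^2\Psi$ is locally $a(r)(3r^{-2}x\otimes x-\mathbb I_3)$. Its divergence is zero, so $a(r)$ is a multiple of $r^{-3}$.
\end{proof}

\end{document}
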